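\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate,natbib,mathpazo,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1.} }{\hfill$\square$\par\vspace{5pt}}

\begin{document}

\title{The lattice of worker-quasi-stable matchings: a proof by deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For many-to-one markets with substitutable and consistent choice functions, we give a short proof that worker-quasi-stable matchings form a lattice under Blair's order. By deleting one pair at a time, we show that every set of firm-worker pairs contains a greatest worker-quasi-stable matching. The join and the meet are two instances of this fact. The proof computes the meet in polynomial time, and its ingredients also give the properties of the Tarski operator on this lattice.
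\end{abstract}

\section{Introduction}

This paper concerns a market in which each firm may hire many workers and each worker holds at most one job. A matching in this market is worker-quasi-stable when it is individually rational and no employed worker is part of a blocking pair.\footnote{The notion goes back to the ``simple'' matchings of \cite{sotomayor}. Its counterpart for the other side of the market is studied by \cite{wuroth}, who obtain a lattice and a Tarski operator under responsive preferences.} \cite{bgjno22} prove that, if firms' choice functions are substitutable and consistent, these matchings form a lattice under the order of \cite{blair}. We give a simpler proof of their theorem, under the same hypotheses and directly from the two axioms on choice.

The idea is as follows. Given any set of firm-worker pairs, let the firms choose from it. If the outcome is a worker-quasi-stable matching, it is the greatest one contained in the set. If not, some chosen pair is at fault. No worker-quasi-stable matching contained in the set can use that pair, so we delete it and try again. Started from the pairs that belong to one of two given matchings, this procedure returns their join. Started from the pairs that both matchings dominate, it returns their meet.

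Earlier proofs construct the join and obtain the meet indirectly. \cite{bgjno22} propose a candidate for the join and verify in turn that it is a matching, individually rational, worker-quasi-stable, an upper bound, and the least one. They then invoke the fact that a finite join-semilattice with a minimum is a lattice, and leave the computation of the meet as an open question. The many-to-many results of \cite{bgjno24} and \cite{bjma,bjmb} also pass through the join. The most compact treatment we know is that of \cite{yang}, who defines quasi-stability by a single inclusion and uses a monotonicity property of the set of contracts that one side would accept. He has the same join, and his meet is the choice from the union of all common lower bounds. Our proof has no candidate to verify and no passage from joins to meets. It also computes the meet in polynomial time, which to our knowledge had not been done.\footnote{For two \emph{stable} matchings, the lattice operations are computed by \cite{bjma}.}

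Several ingredients are borrowed. Deleting pairs that no solution can use is the idea behind the optimality proof of \cite{gs}. It also appears in algorithms for stable matching with forbidden pairs or other constraints \citep{dias,garg}. We use two known facts about choice functions, and prove both: the monotonicity property just mentioned \citep[see also][]{ds}, and the description of Blair's order through closures \citep[see][]{koshevoy,fz,ds}. Our contribution is Lemma \ref{greatest} and the derivation of both lattice operations from it.

Section \ref{model} sets up the model. Section \ref{lattice} proves the lattice theorem. Section \ref{operator}, which is not needed for that proof, treats the Tarski operator of \cite{bgjno22}. Section \ref{conclusions} concludes.

\section{Model and preliminaries}\label{model}

Let $F$ and $W$ be disjoint finite sets of \emph{firms} and \emph{workers}. Worker $w$ ranks the firms and unemployment, written $\emptyset$, by a strict linear order $\succ_w$. Firm $f$ selects a subset $C_f(S)$ from each $S\subseteq W$. For a set of pairs $K\subseteq F\times W$, let
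\[
K(f)=\{w:(f,w)\in K\}\qquad\text{and}\qquad C(K)=\{(f,w):w\in C_f(K(f))\}.
\]
We write $K+e$ for $K\cup\{e\}$. Each $C_f$ is assumed to have the two properties below. Since $C$ acts firm by firm, it inherits them, and we state them for $C$:
\begin{itemize}
\item \textbf{substitutability:} $A\subseteq B$ implies $C(B)\cap A\subseteq C(A)$;
\item \textbf{consistency:} $C(B)\subseteq A\subseteq B$ implies $C(A)=C(B)$.
\end{itemize}

A \textbf{matching} is a set of pairs $\mu$ in which each worker appears at most once. We denote by $\mu(w)$ the employer of $w$, with $\mu(w)=\emptyset$ if she has none. Matching $\mu$ is \textbf{individually rational} if $C(\mu)=\mu$ and $f\succ_w\emptyset$ for each $(f,w)\in\mu$. A pair $e=(f,w)$ \textbf{blocks} $\mu$ if $e\in C(\mu+e)$ and $f\succ_w\mu(w)$.

\begin{definition}
An individually rational matching $\mu$ is \textbf{stable} if no pair blocks it, and \textbf{worker-quasi-stable} if $\mu(w)=\emptyset$ whenever $(f,w)$ blocks it.
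\end{definition}

We write $\mathcal{Q}$ for the set of worker-quasi-stable matchings. It contains the empty matching. For sets of pairs $\mu$ and $\nu$, we say that $\mu$ \textbf{dominates} $\nu$, written $\mu\succeq^B\nu$, if $C(\mu\cup\nu)=\mu$. On $\mathcal{Q}$ this is Blair's partial order.\footnote{Reflexivity and antisymmetry on $\mathcal{Q}$ are immediate. If $\mu\succeq^B\nu\succeq^B\rho$, substitutability excludes $\nu\setminus\mu$ and $\rho\setminus\nu$ from $C(\mu\cup\nu\cup\rho)$. This set therefore lies in $\mu$, and consistency gives $C(\mu\cup\rho)=C(\mu\cup\nu\cup\rho)=C(\mu)=\mu$.} By consistency,
\begin{equation}\label{dom}
C(C(K))=C(K)\qquad\text{and}\qquad C(K)\succeq^B\nu\ \text{ for each }\nu\subseteq K.
\end{equation}

\section{Lattice structure}\label{lattice}

Our aim in this section is the main theorem of \cite{bgjno22}.

\begin{theorem}\label{main}
Any two worker-quasi-stable matchings have a join and a meet in $(\mathcal{Q},\succeq^B)$. That is, $(\mathcal{Q},\succeq^B)$ is a lattice.
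\end{theorem}

Call a pair $(f,w)$ \textbf{safe} at a set of pairs $\mu$ if $f\succ_w\emptyset$ and $e\notin C(\mu+e)$ for each $e=(g,w)$ with $g\succ_w f$. In words, $w$ accepts $f$, and every firm she likes better would turn her down. Let $G(\mu)$ be the set of all pairs that are safe at $\mu$. Then, for any set of pairs $\mu$,
\begin{equation}\label{char}
\mu\in\mathcal{Q}\qquad\text{if and only if}\qquad C(\mu)=\mu\subseteq G(\mu).
\end{equation}
For a matching, this restates the definition. Moreover, the right-hand side forces $\mu$ to be a matching: if $\mu=C(\mu)$ pairs a worker with two firms, the pair she likes less is not safe.

\begin{lemma}\label{greatest}
Every set of pairs $K$ contains a worker-quasi-stable matching $\gamma(K)$ that dominates all worker-quasi-stable matchings contained in $K$.
\end{lemma}
\begin{proof}
First, we show that
\begin{equation}\label{safe}
G(\nu)\subseteq G(C(K))\quad\text{for each }\nu\subseteq K.
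\end{equation}
If $e\notin C(\nu+e)$, then $e\notin C(K+e)$ by substitutability. Consistency now gives $C(K)=C(K+e)$ and, applied again, $C(C(K)+e)=C(K+e)$. Thus $e\notin C(C(K)+e)$, and \eqref{safe} follows.

We now use induction on $|K|$. If $C(K)\in\mathcal{Q}$, then $\gamma(K)=C(K)$ works by \eqref{dom}. Otherwise, by \eqref{dom} and \eqref{char}, some $x\in C(K)$ is not safe at $C(K)$. By \eqref{safe}, $x$ is not safe at any subset of $K$, so no worker-quasi-stable matching contained in $K$ uses $x$. Hence $\gamma(K)=\gamma(K\setminus\{x\})$ works.
\end{proof}

The next lemma says that domination can be tested one pair at a time. The \textbf{closure} of $\mu\in\mathcal{Q}$ is $\overline{\mu}=\{e\in F\times W: C(\mu+e)=\mu\}$.

\begin{lemma}\label{closure}
For $\mu,\nu\in\mathcal{Q}$, we have $\mu\succeq^B\nu$ if and only if $\nu\subseteq\overline{\mu}$.
\end{lemma}
\begin{proof}
If $C(\mu\cup\nu)=\mu$, consistency gives $C(\mu+e)=\mu$ for each $e\in\nu$. Conversely, if $\nu\subseteq\overline{\mu}$, substitutability excludes each $e\in\nu\setminus\mu$ from $C(\mu\cup\nu)$, so consistency gives $C(\mu\cup\nu)=C(\mu)=\mu$.
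\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu,\mu'\in\mathcal{Q}$. By Lemma \ref{closure}, their common lower bounds are the members of $\mathcal{Q}$ contained in $\overline{\mu}\cap\overline{\mu'}$. So $\gamma(\overline{\mu}\cap\overline{\mu'})$ is their meet. The matching $\gamma(\mu\cup\mu')$ dominates $\mu$ and $\mu'$. By Lemma \ref{closure}, each common upper bound $\nu$ satisfies $\gamma(\mu\cup\mu')\subseteq\mu\cup\mu'\subseteq\overline{\nu}$, and hence dominates it. So $\gamma(\mu\cup\mu')$ is their join.
\end{proof}

The proof also tells us how to compute the two operations.

\begin{corollary}
Let $\mu,\mu'\in\mathcal{Q}$. Their join is $C(\mu\cup\mu')$. Their meet can be found in polynomial time, with $O(|F|^2|W|^2)$ evaluations of the firms' choice functions.
\end{corollary}
\begin{proof}
No pair is deleted from $K=\mu\cup\mu'$ in the proof of Lemma \ref{greatest}, since each is used by $\mu$ or by $\mu'$. Thus $\gamma(K)=C(K)$. For the meet, the two closures take $2|F||W|$ evaluations. There are then at most $|F||W|$ deletions, and in each round $C(K)$ and $G(C(K))$ take at most $|F|+|F||W|$ evaluations.
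\end{proof}

The example below shows that the meet may require a deletion.

\begin{example}
Let $F=\{f_1,f_2\}$ and $W=\{w_1,w_2,w_3,w_4\}$, with $f_1\succ_w f_2\succ_w\emptyset$ for each worker $w$. Each firm hires the first available worker on its list, and nobody else:
\[
f_1:\ w_1,w_3\qquad\qquad f_2:\ w_2,w_3,w_4.
\]
Write a set of pairs $K$ as $(K(f_1),K(f_2))$. The matchings $\mu=(w_1,w_3)$ and $\mu'=(\emptyset,w_2)$ are worker-quasi-stable, and their join is $(w_1,w_2)$. For the meet we start from
\[
K=\overline{\mu}\cap\overline{\mu'}=(w_2w_4,\ w_1w_3w_4).
\]
The firms choose $C(K)=(\emptyset,w_3)$. The pair $(f_2,w_3)$ is not safe there, because $f_1$ would hire $w_3$. Once this pair is deleted, the firms choose $(\emptyset,w_4)$, which is worker-quasi-stable. So the meet is $(\emptyset,w_4)$, although $w_4$ is unemployed in both $\mu$ and $\mu'$. \hfill$\Diamond$
\end{example}

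\section{The Tarski operator via safe pairs}\label{operator}

For $\mu\in\mathcal{Q}$, let $\mathcal{B}^\mu_\star$ consist of the favorite blocking pair of each worker who has one. \cite{bgjno22} model one round of a layoff chain by the operator
\[
T(\mu)=C(\mu\cup\mathcal{B}^\mu_\star).
\]
We first show that $T$ simply lets the firms choose from the safe pairs.

\begin{lemma}\label{formula}
For each $\mu\in\mathcal{Q}$, $T(\mu)=C(G(\mu))$.
\end{lemma}
\begin{proof}
By consistency, it suffices to show that $C(G(\mu))\subseteq\mu\cup\mathcal{B}^\mu_\star\subseteq G(\mu)$.

The pairs of $\mu$ are safe by \eqref{char}. A pair $(f,w)\in\mathcal{B}^\mu_\star$ is safe because $f\succ_w\mu(w)=\emptyset$, and a better firm willing to hire $w$ would give her a better blocking pair. This proves the second inclusion.

For the first, let $e=(f,w)\in C(G(\mu))\setminus\mu$. As $\mu+e\subseteq G(\mu)$, substitutability gives $e\in C(\mu+e)$. Since $e$ is safe, $w$ prefers $f$ to unemployment and to every other firm that would hire her at $\mu$, including her employer if she has one. Hence $e\in\mathcal{B}^\mu_\star$.
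\end{proof}

The properties of $T$ established by \cite{bgjno22} now follow from \eqref{dom}--\eqref{safe}.

\begin{theorem}\label{tarski}
Let $\mu,\mu'\in\mathcal{Q}$. Then:
\begin{enumerate}[(i)]
\item $T(\mu)\in\mathcal{Q}$ and $T(\mu)\succeq^B\mu$;
\item $\mu\succeq^B\mu'$ implies $T(\mu)\succeq^B T(\mu')$;
\item $\mu$ is a fixed point of $T$ exactly when it is stable.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Take $K=G(\mu)$, so that $\mu\subseteq K$ and $C(K)=T(\mu)$. By \eqref{dom}, $C(T(\mu))=T(\mu)\succeq^B\mu$. By \eqref{safe}, $T(\mu)\subseteq G(\mu)\subseteq G(T(\mu))$. So $T(\mu)\in\mathcal{Q}$ by \eqref{char}.

(ii) Taking $K=\mu\cup\mu'$ in \eqref{safe} gives $T(\mu')\subseteq G(\mu')\subseteq G(\mu)$. By \eqref{dom}, $T(\mu)$ dominates every subset of $G(\mu)$.

(iii) If $\mu$ is stable, then $\mathcal{B}^\mu_\star$ is empty and $T(\mu)=C(\mu)=\mu$. If $T(\mu)=\mu$, consistency gives $C(\mu+e)=\mu$ for each $e\in\mathcal{B}^\mu_\star$. No blocking pair satisfies this equality, so $\mathcal{B}^\mu_\star$ is empty and $\mu$ is stable.
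\end{proof}

By the theorem of \cite{tarski}, the fixed points of an order-preserving map from a complete lattice to itself form a non-empty complete lattice under the same order. The lattice $\mathcal{Q}$ is finite and non-empty, hence complete. We thus recover, as do \cite{bgjno22}, Blair's result that the stable matchings form a non-empty lattice under $\succeq^B$.

\section{Conclusions}\label{conclusions}

Both lattice operations come from one statement: whichever pairs are allowed, there is a greatest worker-quasi-stable matching that uses only those pairs.

Workers' preferences enter the proof of Theorem \ref{main} only through \eqref{char} and \eqref{safe}. The proof therefore covers the many-to-many model with contracts of \cite{yang} as well, with the names of the two sides exchanged. In that model, pairs are replaced by a finite set of contracts, and the workers have a substitutable aggregate choice function $C_W$. A set $\mu$ is quasi-stable when $\mu\subseteq C_W(D(\mu))$, where $D(\mu)=\{e:e\in C(\mu+e)\}$. Put
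\[
G(\mu)=\{x:x\in C_W(D(\mu)+x)\}.
\]
Then \eqref{char} holds because $\mu\subseteq D(\mu)$ is equivalent to $C(\mu)=\mu$. The argument given for \eqref{safe} shows that $D(C(K))\subseteq D(\nu)$ for $\nu\subseteq K$, and \eqref{safe} follows by substitutability of $C_W$. The remainder of the proof of Theorem \ref{main} is unchanged.

\end{document}
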